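# Divergence of the chiral expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the two-flavour chiral series for the pion mass and for the S-wave ππ scattering lengths diverge for almost all values of the quark mass and of two low-energy constants, whatever the values of all the others. If there is a single Goldstone boson, as in QCD in a magnetic field, no condition on the low-energy constants is needed.

**PACS:** 11.10.Hi, 11.30.Rd, 12.39.Fe

## 1. THE CHIRAL SERIES

For two flavours of equal mass, the pions are described by ${\cal L}_{\rm eff}={\cal L}_2+{\cal L}_4+{\cal L}_6+\cdots$ [1–4]. I use the notation of Gasser's review [1], with $U=\sigma+i\boldsymbol\tau\cdot\boldsymbol\pi/F$ and $\sigma=(1-\boldsymbol\pi^2/F^2)^{1/2}$. Three terms play a special role:

$$
{\cal L}_2=\frac{F^2}{4}\langle u_\mu u^\mu+\chi_+\rangle ,\qquad
{\cal L}_4=\frac{l_3}{16}\langle\chi_+\rangle^2+\cdots ,\qquad
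{\cal L}_6=\frac{r}{64F^2}\langle\chi_+\rangle^3+\cdots . \tag{1}
$$

Here $\langle\chi_+\rangle=4M^2\sigma$, and $M^2$ is proportional to the quark mass. All low-energy constants (LECs) are renormalized by minimal subtraction at a fixed scale $\mu$.

Let $O$ be one of $M_\pi^2/F^2$, $a_0^0$, $a_0^2$. Its chiral series reads

$$
O=z\sum_{n\ge0}P_n\,z^n,\qquad z=\frac{M^2}{F^2},\qquad \lambda=\frac1{16\pi^2}\ln\frac{\mu^2}{M^2}, \tag{2}
$$

where $P_n$ is a polynomial in $\lambda$ and in the LECs. The scattering lengths are usually expanded in physical quantities,

$$
a_0^I=\xi\sum_{n\ge0}Q_n\,\xi^n,\qquad \xi=\frac{M_\pi^2}{F_\pi^2},\qquad \lambda_\pi=\frac1{16\pi^2}\ln\frac{\mu^2}{M_\pi^2}. \tag{3}
$$

The two-loop formula discussed in [1,5],

$$
a_0^0=\frac{7\xi}{32\pi}\{1+c_4x+c_6x^2\},\qquad x=\frac{\xi}{16\pi^2},
$$

consists of the terms $n\le2$. I consider the series to all orders and prove two statements.

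**A.** *Give arbitrary real values to all LECs other than $l_3$ and $r$. For Lebesgue-almost all $(\lambda,l_3,r)\in\mathbb R^3$, each of the three series (2) obeys*

$$
\limsup_{n\to\infty}|P_n|^{1/n}=\infty . \tag{4}
$$

*The same holds for $Q_n$, for almost all $(\lambda_\pi,l_3,r)$. For the pion mass one has, more precisely, $\limsup n^{-1/3}|P_n|^{1/n}>0$ almost everywhere.*

For almost all $l_3$ and $r$, the series therefore diverge at almost every quark mass, however small. This is so even if every LEC beyond order $p^6$ vanishes at the scale $\mu$.

**B.** *In the theory with one Goldstone boson, the coefficient $g_n$ of $(z\lambda)^n$ in $M_\pi^2/M^2$ satisfies*

$$
\frac{(n+1)\,(n+1)!}{2\cdot4^n}\le g_n\le2^n(n+1)!\,,\qquad n\ge1 . \tag{5}
$$

*For every choice of the LECs, the series (2) for the mass and the series (2), (3) for the scattering length diverge at almost every quark mass.*

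The only field-theoretic input is power counting and the renormalization group, which I recall next.

## 2. LOOPS AND LOGARITHMS

### 2.1 Power counting

A graph with $\ell$ loops and $V_d$ vertices from ${\cal L}_d$ contributes to $P_n$ with

$$
n=\ell+\sum_d\left(\tfrac d2-1\right)V_d .
$$

Its renormalized value is a polynomial in $\lambda$ of degree at most $\ell$ [2,6]. A monomial $\lambda^\ell\, l_3^{\,i}\,r^j$ can thus occur in $P_n$ only if

$$
n\ge \ell+i+2j . \tag{6}
$$

In particular, the total degree of $P_n$ in $(\lambda,l_3,r)$ is at most $n$.

I call a term *saturated* if equality holds in (6). A saturated term leaves no room for another LEC, nor for a loop that does not supply a logarithm. The saturated terms are therefore the leading logarithms ($\lambda^\ell$ at $\ell$ loops) of the lagrangian

$$
\tfrac12(\partial\boldsymbol\pi)^2+\tfrac12F^2(\partial\sigma)^2-V,\qquad
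V=-F^4\left(z\sigma+l_3z^2\sigma^2+rz^3\sigma^3\right). \tag{7}
$$

One may sum the two-leg vertices in (7). This replaces $M^2$ in the propagators by $F^2m_0$, with

$$
m_0=z+2l_3z^2+3rz^3 .
$$

It also shifts $\lambda$ by a power series in $z$, which does not affect the leading logarithms.

The rule (6) applies to $F_\pi^2/F^2$ as well. It is stable under products and substitutions of series, and unsaturated terms never generate saturated ones. Replacing $\lambda$ by $\lambda_\pi$ changes only unsaturated terms. Hence $Q_n$ also obeys (6), and its saturated part follows from the saturated parts of $a_0^I$, $M_\pi^2$ and $F_\pi^2$.

### 2.2 Leading logarithms

Let $C_\ell$ be the coefficient of $\lambda^\ell$ in the $\ell$-loop contribution to an observable, regarded as a function of all couplings. Scale independence gives $(\ell+1)C_{\ell+1}=-\beta\cdot\partial\, C_\ell$, where $\beta$ is the one-loop beta function. The leading logarithms are thus obtained from the tree result, evaluated with couplings that run at one loop [2,6,7].

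This is particularly simple for $N$ scalar fields with lagrangian $\frac12(\partial\phi)^2-V(\phi^2)$, which I call a *flat* theory. Its one-loop divergence is again a potential. The field is not renormalized at this accuracy, and the running potential satisfies [8,9]

$$
\frac{\partial V}{\partial\lambda}=-\frac14\sum_{a,b}\left(\frac{\partial^2V}{\partial\phi_a\partial\phi_b}\right)^2 . \tag{8}
$$

Write $V=\sum_k v_k(\phi^2)^k$. The matrix of second derivatives has one eigenvalue $\sum_k2k(2k-1)v_k(\phi^2)^{k-1}$ and $N-1$ eigenvalues $\sum_k2k\,v_k(\phi^2)^{k-1}$. Equation (8) becomes

$$
\frac{dv_k}{d\lambda}=-\sum_{\substack{i+j=k+2\\ i,j\ge1}}ij\,\big[(2i-1)(2j-1)+N-1\big]\,v_iv_j . \tag{9}
$$

The tree formulae are $M_\pi^2=2v_1$ and $A(s,t,u)=-8v_2$, so that

$$
a_0^0=-\frac{N+2}{4\pi}\,v_2,\qquad a_0^2=\frac{2}{N+2}\,a_0^0 .
$$

For $k=1$, Eq. (9) then relates the leading logarithms of the mass to those of the scattering length:

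$$
\frac{dM_\pi^2}{d\lambda}=16\pi\,a_0^0\,M_\pi^2 . \tag{10}
$$

## 3. A TRICRITICAL POINT

The lagrangian (7) is not flat. Its derivative vertices generate terms with ever more derivatives, and these contribute with both signs. I now isolate a combination of saturated terms to which they do not contribute.

### 3.1 Polynomial structure

I evaluate the saturated terms at

$$
l_3=-1,\qquad r=\tfrac13 .
$$

These values are not meant to be physical. They serve to form particular linear combinations of the coefficients of $P_n$. Up to a constant, the potential is now a perfect cube,

$$
V=\tfrac13F^4(1-z\sigma)^3,\qquad m_0=z(1-z)^2 . \tag{11}
$$

I denote the resulting sums of saturated terms in $M_\pi^2/F^2$, $a_0^0$ and $F_\pi^2/F^2$ by

$$
\hat M=\sum_\ell\hat M_\ell(z)\lambda^\ell,\qquad
\hat a=\sum_\ell\hat a_\ell(z)\lambda^\ell,\qquad
\hat f=\sum_\ell\hat f_\ell(z)\lambda^\ell .
$$

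Their coefficients are *polynomials* in $z$. To see this, note that each interaction vertex of (7) is an operator of dimension at least four. By dimensional analysis, an on-shell graph is a product of vertex coefficients, a non-negative integer power of $m_0$, and a polynomial in the logarithm.

Each loop carries a factor $1/F^2$. The $\ell$-loop leading logarithm is therefore a homogeneous polynomial in the Taylor coefficients of $V$. Its degree is $\ell+1$ for $\hat M$ and $\hat a$, and $\ell$ for $\hat f$. The Taylor coefficients are cubic in $z$, so

$$
\deg\hat M_\ell\le3\ell+3,\qquad \deg\hat a_\ell\le3\ell+3,\qquad \deg\hat f_\ell\le3\ell,\qquad \hat f_0=1 . \tag{12}
$$

As an illustration, the tadpole graphs give, for general $l_3$ and $r$,

$$
\hat M_1=m_0\left[2m_0-\tfrac52(z-3rz^3)\right]=-\tfrac12z^2+3l_3z^3+\cdots . \tag{13}
$$

Both terms shown agree with the known two-loop expression for the pion mass [10].

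### 3.2 Expansion at $z=1$

Being polynomials, these coefficients may be expanded around any point. At $z=1$, the quadratic and quartic terms of the potential (11) both vanish.

Put $z=1-\delta$ and $\boldsymbol\pi=F\delta^{1/2}\phi$, and measure lengths in units of $1/(\delta F)$. Then

$$
1-z\sigma=\delta\left[1+\tfrac12\phi^2+O(\delta)\right],
$$

while $F^2(\partial\sigma)^2$ is of order $\delta$ relative to $(\partial\boldsymbol\pi)^2$. The action becomes

$$
S=\frac1\delta\int d^4y\left\{\tfrac12(\partial\phi)^2-\tfrac13\left(1+\tfrac12\phi^2\right)^3+O(\delta)\right\}. \tag{14}
$$

The remainder consists of local vertices whose coefficients are polynomials in $\delta$ that vanish at $\delta=0$. The axial current reduces to $F\partial_\mu\boldsymbol\pi$, up to terms of relative order $\delta$.

In (14), each loop yields a factor $\delta$. A squared mass carries an additional $\delta^2$, and the four-pion amplitude an additional $\delta$. Consequently

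$$
\hat M_\ell=\delta^{\ell+2}\big[h_\ell+O(\delta)\big],\qquad
\hat a_\ell=\delta^{\ell+1}\big[\alpha_\ell+O(\delta)\big]. \tag{15}
$$

Here $h(\lambda)=\sum h_\ell\lambda^\ell$ and $\alpha(\lambda)=\sum\alpha_\ell\lambda^\ell$ are the leading logarithms of the squared mass and of $a_0^0$ in the flat theory with $N=3$ and initial values

$$
v_1=\tfrac12,\qquad v_2=\tfrac14,\qquad v_3=\tfrac1{24},\qquad v_k=0\quad(k\ge4). \tag{16}
$$

Since the flat theory has no leading logarithms in its wave function renormalization,

$$
\hat f_\ell=O(\delta^{\ell+1}),\qquad \ell\ge1 . \tag{17}
$$

For $a_0^2$, the series $\alpha$ is replaced by $\frac25\alpha$. As a check, (9) and (16) give $h_1=-5$, and (13) gives $\hat M_1=-5\delta^3+O(\delta^4)$.

### 3.3 Factorial growth

Write $v_k=\sum_\ell v_{k,\ell}(-\lambda)^\ell$. Equation (9) turns into a recursion with positive weights, and the initial values (16) are non-negative. All $v_{k,\ell}$ are therefore non-negative, and any single term in the recursion provides a lower bound.

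Keeping the term that contains $v_{3,0}$, or the one that contains $v_{1,0}$, I obtain for $k\ge2$

$$
\begin{aligned}
(\ell+1)\,v_{k+1,\ell+1}&\ \ge\ \tfrac58\,k(2k-1)\,v_{k,\ell}\ \ge\ \tfrac12k^2\,v_{k,\ell},\\
(\ell+1)\,v_{k-1,\ell+1}&\ \ge\ \tfrac12\,k(2k-1)\,v_{k,\ell}\ \ge\ \tfrac12k^2\,v_{k,\ell}.
\end{aligned} \tag{18}
$$

The first step adds two legs to a vertex, and the second removes two.

Let $p\ge1$. Start from $v_{3,0}$ and apply the first inequality $p-1$ times, to reach $k=p+2$. Then apply the second one $p+1$ times, to reach $k=1$. The result is

$$
v_{1,2p}\ \ge\ \frac1{24}\,\frac{1}{4^p\,(2p)!}\left[\frac{(p+1)!}{2}\right]^2\big[(p+2)!\big]^2 .
$$

With $(2p)!\le4^p(p!)^2$ and $(p+1)^4(p+2)^2\ge144$, this gives

$$
h_{2p}=2v_{1,2p}\ \ge\ \frac{(p!)^2}{16^p}. \tag{19}
$$

We conclude that the series $h(\lambda)$ has zero radius of convergence.

## 4. DIVERGENCE

It remains to show that the large coefficients found above cannot cancel in the full series, except on a set of measure zero.

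### 4.1 An inequality for polynomials

Let $P$ be a real polynomial of degree at most $n$ in $d$ variables. Let $E$ be a subset of positive measure of a convex body $\Omega\subset\mathbb R^d$. The inequality of Brudnyi and Ganzburg [11] states that

$$
\sup_\Omega|P|\le\left(\frac{4d\,|\Omega|}{|E|}\right)^n\sup_E|P| .
$$

Choose for $\Omega$ a cube that contains $E$ and $[-1,1]^d$. Bernstein's inequality, applied to each variable, bounds $P$ on the complex unit polydisc by $(1+\sqrt2)^{dn}\sup_\Omega|P|$. By Cauchy's estimate, there is thus a constant $K$, depending only on $E$, such that

$$
|\text{any coefficient of }P|\le K^n\sup_E|P| . \tag{20}
$$

I call a sequence of polynomials *geometric* if the degree of its $n$-th member is $O(n)$ and all coefficients of that member are bounded by $C^{n+1}$, for some $C$. This property is preserved under the substitution $z=1-\delta$.

Suppose that $\limsup|P_n|^{1/n}$ is finite on a set of positive measure. This set is a countable union of bounded sets on which $|P_n|\le C^{n+1}$ for all $n$, and one of them has positive measure. By (20), *the sequence $P_n$ is then geometric*. This reasoning is familiar from the theory of convergence sets of formal power series, see [12].

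### 4.2 The pion mass

Assume that (4) fails for $M_\pi^2$ on a set of positive measure. Then $P_n$ is geometric, as a polynomial in $(\lambda,l_3,r)$.

The coefficient of $z^{n+1}$ in $\hat M_\ell$ is a sum of at most $n+1$ coefficients of $P_n$, with weights of modulus at most one. According to (6) and (12), only the orders $\ell\le n\le3\ell+2$ occur. Hence $\hat M_\ell$ is geometric, and (15) gives $|h_\ell|\le C^{\ell+1}$. This contradicts (19).

The same argument yields the rate. Suppose that $|P_n|^{1/n}=o(n^{1/3})$ on a set of positive measure. By Egorov's theorem, this holds uniformly on a bounded subset of positive measure. For any $0<\epsilon<1$ and all large $n$, Eq. (20) then bounds the coefficients of $P_n$ by $(\epsilon n^{1/3})^n$. In the range $\ell\le n\le3\ell+2$,

$$
(\epsilon n^{1/3})^n\le\epsilon^\ell(3\ell+2)^{\ell+2/3}.
$$

It follows that $|h_\ell|\le(C\epsilon\ell)^\ell$ for large $\ell$, with $C$ independent of $\epsilon$. On the other hand, (19) gives $h_\ell\ge(\ell/8e)^\ell$ for even $\ell$. The two bounds are incompatible for small $\epsilon$.

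### 4.3 ππ scattering

If (4) failed for $a_0^0$ or $a_0^2$ on a set of positive measure, the argument just given would show that $\alpha(\lambda)$ converges. According to (10), so would

$$
h(\lambda)=\exp\left\{16\pi\int_0^\lambda\alpha(\lambda')\,d\lambda'\right\},
$$

which is impossible. The proof also covers the difference $a_0^0-a_0^2$, which determines the lifetime of pionium.

### 4.4 Physical variables

The passage from (2) to (3) involves a divergent substitution, which might conceivably remove the divergence. I now show that it does not. I treat $a_0^0$; for $a_0^2$, only the factor $\frac25$ changes.

Let $\tilde a(\xi,\lambda)=\sum_\ell\tilde a_\ell(\xi)\lambda^\ell$ be the saturated part of (3) at $l_3=-1$, $r=\frac13$. By Sec. 2.1,

$$
\hat a=\tilde a(m_0+\eta,\lambda),\qquad \eta=\hat M/\hat f-m_0=\sum_{\ell\ge1}\eta_\ell(z)\lambda^\ell .
$$

Equations (12), (15) and (17) show that $\eta_\ell$ is a polynomial of degree at most $3\ell+3$, with $\eta_\ell=\delta^{\ell+2}[h_\ell+O(\delta)]$.

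Define $b_\ell(z)=\tilde a_\ell(m_0(z))$. Lagrange's inversion formula gives

$$
\sum_\ell b_\ell\lambda^\ell=\hat a+\sum_{k\ge1}\frac{(-1)^k}{k!}D^{k-1}\big(\eta^kD\hat a\big),\qquad
D=\frac1{m_0'}\frac d{dz}, \tag{21}
$$

where $m_0'=(1-z)(1-3z)$. Only the terms with $k\le\ell$ contribute to $b_\ell$. Each factor $D$ adds at most two powers of $m_0'$ to the denominator and lowers the degree at infinity by at least three. Therefore

$$
B_\ell=(m_0')^{2\ell}\,b_\ell
$$

is a polynomial of degree at most $7\ell+3$.

Now assume that $\limsup|Q_n|^{1/n}$ is finite on a set of positive measure, so that $Q_n$ is geometric. Then $|\tilde a_\ell(\xi)|\le C^{\ell+1}$ on a fixed disc around $\xi=0$. A bound of the same form holds for $B_\ell$ on a fixed disc around $z=0$. By Cauchy's estimate, $B_\ell$ is geometric.

Near $z=1$, one has $D=(2\delta)^{-1}[1+O(\delta)]\,d/d\delta$. Counting powers of $\delta$ in (21) gives

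$$
b_\ell=\delta^{\ell+1}\big[\gamma_\ell+O(\delta)\big],\qquad
B_\ell=4^\ell\delta^{3\ell+1}\big[\gamma_\ell+O(\delta)\big].
$$

The series $\gamma(\lambda)=\sum\gamma_\ell\lambda^\ell$ thus converges.

Its coefficients are obtained by evaluating (21) with the leading terms $m_0=\delta^2$, $m_0+\eta=\delta^2h(\delta\lambda)$ and $\hat a=\delta\,\alpha(\delta\lambda)$. Undoing the inversion and setting $\delta=1$, one finds

$$
\alpha(\lambda)=\sqrt h\;\gamma\big(\lambda\sqrt h\big).
$$

Equation (10) now reads

$$
\frac{dh}{d\lambda}=16\pi\,h^{3/2}\,\gamma\big(\lambda\sqrt h\big),\qquad h(0)=1 .
$$

The right-hand side is analytic near $(\lambda,h)=(0,1)$. The unique formal solution therefore converges, in contradiction with (19). This completes the proof of A.

## 5. ONE GOLDSTONE BOSON

### 5.1 Leading logarithms

The two-flavour theory is the case $N=3$ of the $O(N+1)/O(N)$ model. For $N=1$, the lowest-order lagrangian is itself flat:

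$$
{\cal L}_2=\tfrac12(\partial\phi)^2+F^2M^2\cos\theta,\qquad \theta=\phi/F . \tag{22}
$$

Put $L=z\lambda$ and $w(\theta,L)=V''(\phi)/M^2$. Equation (8) gives

$$
\partial_Lw=-\tfrac14\partial_\theta^2\,(w^2),\qquad w(\theta,0)=\cos\theta .
$$

The leading logarithms of $M_\pi^2/M^2$ are $g(L)=w(0,L)=\sum g_nL^n$.

Expanding $w=\sum_{n,k}w_{n,k}L^ne^{ik\theta}$, one obtains

$$
n\,w_{n,k}=\frac{k^2}4\sum_{p+q=n-1}\sum_j w_{p,j}\,w_{q,k-j},\qquad w_{0,\pm1}=\tfrac12 . \tag{23}
$$

All $w_{n,k}$ are non-negative and vanish for $|k|>n+1$. Furthermore, $g_n=\sum_kw_{n,k}$. The first six values are

$$
g_1,\dots,g_6=\frac12,\quad\frac58,\quad\frac98,\quad\frac{327}{128},\quad\frac{219}{32},\quad\frac{21333}{1024}.
$$

They coincide with the six-loop results of Bijnens, Kampf and Lanz [13, Table 1], evaluated at $N=1$.

For the lower bound in (5), consider the highest harmonic $t_n=w_{n,n+1}$, with $t_1=\frac14$. For $n\ge2$, the terms $p=0$ and $q=0$ in (23) give $n\,t_n\ge\frac14(n+1)^2t_{n-1}$. Hence

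$$
t_n\ge\frac{(n+1)\,(n+1)!}{4^{n+1}},\qquad g_n\ge2t_n .
$$

For the upper bound, sum (23) over $k$:

$$
n\,g_n\le\tfrac14(n+1)^2\sum_{p+q=n-1}g_pg_q .
$$

One has $\sum_{p+q=n-1}(p+1)!\,(q+1)!\le4\,n!$, because the end terms equal $n!$ and each of the others is at most $2(n-1)!$. The bound $g_n\le2^n(n+1)!$ follows by induction from $g_0=1$.

By (5), the Borel transform of $g$ has a radius of convergence between $\frac12$ and $4$. Its coefficients are positive, so Pringsheim's theorem places a singularity on the positive axis. The series is therefore not Borel summable for the physical sign $L>0$.

### 5.2 The full series

The number $g_n$ is the coefficient of $\lambda^n$ in $P_n$, and it is independent of the LECs. The sequence $P_n(\lambda)$ is thus never geometric. Section 4.1, with $d=1$, shows that the series for the mass diverges for almost every $\lambda$.

For the scattering length $a$, Eq. (10) reads $g'=16\pi(a/z)\,g$. If the leading logarithms of $a$ converged, so would $g$.

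Finally, $F_\pi$ has no leading logarithms in the flat theory (22), so that $\xi=zg$ at this accuracy. If the leading logarithms in (3) summed to $\xi\,\kappa(\xi\lambda)$ with $\kappa$ analytic at the origin, then $g$ would solve the analytic equation $g'=16\pi g^2\kappa(Lg)$, and would again converge. Applying Sec. 4.1 to these two series completes the proof of B.

### 5.3 Applications

In a constant external magnetic field, the charged pions remain massive in the chiral limit, and the neutral pion is the only Goldstone boson [14]. Given this standard pattern of symmetry breaking, the expansion in the quark mass at fixed field starts with the lagrangian (22), with field-dependent $F$ and $M$. Longitudinal and transverse gradients have different coefficients, but a rescaling of the transverse coordinates removes the difference. Anisotropic terms of higher order do not enter $g_n$.

The expansion of the squared rest energy of the $\pi^0$ therefore diverges at almost every quark mass, for the LECs that QCD actually has.

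The value $N=1$ is not exceptional. In the $O(N+1)/O(N)$ model, $g_n(N)$ is a polynomial in $N$ of degree at most $n$, since a graph has at most one closed flavour line per loop. If $\sum g_n(N)L^n$ had a nonzero radius of convergence for a set of $N$ of positive measure, then $g_n(N)$ would be geometric, contrary to (5). The leading logarithms thus diverge for almost every real $N$.

## 6. EARLIER WORK AND OPEN POINTS

The ππ amplitude is known to two loops [5,10] and the pion mass to three [15]. The leading logarithms have been evaluated to five loops for ππ scattering and to six for the mass [7,13,16], and the computed orders were found to converge well. Sums to all orders are known at large $N$, where the series converge [7], and there are recursion relations in the chiral limit [17]. A recent Bayesian analysis infers the scale of the expansion from its first orders [18].

It has long been expected that the chiral series is only asymptotic, in analogy with Dyson's argument [19]. Zhitnitsky argued heuristically that the coefficients of effective lagrangians grow factorially [20]. The mechanism found here requires no growth of the LECs. I am not aware of an earlier proof that the chiral series of the pion mass or of the scattering lengths diverges.

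Equation (8) is due to Kazakov, Iakhibbaev and Tolkachev [8,9], who studied its solutions numerically and at large $N$. Factorial growth has recently been observed numerically in a different model, the tropical sine-Gordon theory in two dimensions [21]. The new elements here are the reduction (15) of the chiral theory to a flat one, the bounds (5) and (19), and their consequences for the complete series.

The results have two limitations. First, the exceptional set in A may depend on the other LECs, and I have not shown that the particular values realized in QCD at zero magnetic field lie outside it. That would follow if the leading logarithms diverged at $N=3$, a single value on which the argument of Sec. 5.3 is silent. Second, I have not determined the order at which the growth sets in for $N=3$. The results exclude convergence under the stated conditions, but they do not call into question the accuracy of the two-loop predictions at the physical pion mass.
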